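\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{\Large A short proof of the strong approximation theorem for
time-changed stochastic differential equations with time-space-dependent
coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Kobayashi (2019) obtained a rate of strong uniform convergence for an
Euler--Maruyama scheme for stochastic differential equations whose noise runs on
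the clock of an inverse subordinator and whose coefficients depend on physical
time. We give a short proof of their theorem. Instead of conditioning on the
clock, we stop it at an integer level $k$. The Burkholder--Davis--Gundy
inequality and a doubling argument bound the stopped error with a constant
exponential in $k$, and Markov's inequality allows these bounds to be summed.
It\^o's formula, theorems on the modulus of continuity and regular variation are
not needed. The argument works for moments of all orders and for every strictly
increasing subordinator.
\vspace{3mm}

\noindent\textit{Key words:} Euler--Maruyama scheme, strong convergence, inverse
subordinator, time-changed Brownian motion, stopping time.
\vspace{3mm}

\noindent\textit{2020 Mathematics Subject Classification:} 65C30, 60H10, 60H35.
\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion, and let $E$ be the first-passage process of an
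independent subordinator $D$ with infinite L\'evy measure. Each jump of $D$
produces an interval on which $E$ stands still. The \textit{time-changed
Brownian motion} $B\circ E$ is therefore a natural model for diffusion
interrupted by trapping; see \cite{MK} for the physical background. Adding a
force and a variable diffusivity leads to the stochastic differential equation
(SDE)
\begin{equation}\label{SDE}
 X_t=x_0+\int_0^t F(s,X_s)\,\dd E_s+\int_0^t G(s,X_s)\,\dd B_{E_s},
 \qquad t\in[0,T].
\end{equation}

Following Magdziarz \cite{Mag}, one discretizes such equations at the random
times $D_{n\delta}$, between which $E$ increases by exactly $\delta$. Jum and
Kobayashi \cite{JumK} analyzed the resulting Euler--Maruyama scheme for
coefficients depending on $(E_s,X_s)$, by reduction to a classical SDE.
Equation \eqref{SDE} was treated by Jin and Kobayashi \cite[Theorem 7]{JK}. For
$F$ and $G$ Lipschitz in space and H\"older in time with exponents $\theta_F$
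and $\theta_G$, they proved that the scheme $X^\delta$ satisfies
\begin{equation}\label{rate}
 \E\Bigl[\sup_{0\le t\le T}|X_t-X^\delta_t|\Bigr]
 \le C\bigl(\delta^{\theta_F}+\delta^{\theta_G}+\delta^{1/2-\ve}\bigr)
\end{equation}
for each $\ve\in(0,1/2)$ and all small $\delta$. They assumed that either (i)
the Laplace exponent of $D$ varies regularly at infinity with index in
$(1/2,1)$, or (ii) $G$ does not depend on the space variable.

The proof in \cite{JK} fixes a path of $D$. It bounds the moments of $X$ by
It\^o's formula and a Gronwall inequality driven by $E$, controls the
oscillation between grid points by a theorem of Fischer and Nappo \cite{FN}, and
then applies the Gronwall inequality to the error. In case (i) this produces a
factor $e^{cE_T^2}$. Its integrability is a separate theorem, deduced from the
tail estimates of Jain and Pruitt \cite{JP} and Karamata theory.

Later papers retain the conditioning on $D$ but widen the class of
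subordinators. Li, Liu and Tang \cite{LLT} treat a truncated scheme for
superlinear coefficients, with higher moments and any strictly increasing
subordinator. Guo, Liu and Zuo \cite{GLZ} prove a conditional stability estimate
with a factor $e^{cE_T}$ for a more general equation. Both papers apply It\^o's
formula to a power of the error and follow it with the inequalities of Young,
Gronwall and Burkholder--Davis--Gundy (BDG). Bio\v{c}i\'c, Jin and Kobayashi
\cite{BJK}, who study deterministic grids, use an exponential tilting of the
conditional error and point out that it improves \cite[Theorem 7]{JK}.
Accordingly, although our Theorem \ref{main} requires neither (i) nor (ii), we
claim no priority for their removal.

Our contribution is a simpler proof, in which \textit{we never condition on
$D$}. Up to the stopping time $D_k$ the clock $E$ is at most $k$, so ordinary
$L^p$ norms suffice. One lemma, which says that a certain norm at most doubles
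while the clock advances by a small fixed amount, gives both the moment bound
and the stability of the scheme. The resulting constants grow exponentially in
$k$, whereas the probability that the clock reaches $k$ by time $T$ decays
faster than any exponential. The only estimate we import from stochastic
analysis is the BDG inequality.

The individual devices are classical. Cutting time into pieces on which the
driving semimartingale is small is the slicing method of \'Emery \cite{Emery};
see also \cite[Chapter V]{Protter}. Bounding a maximum of increments by the sum
of their $p$th powers is familiar from Kolmogorov's continuity criterion. From
\cite{JK} we take the integral form of the scheme, the separation of the sources
of error, and the observation that the random step lengths need only be
controlled through their sum.

\section{Tail probabilities of inverse subordinators}

We work on a complete probability space $(\Omega,\F,\P)$ and write
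$\|\cdot\|_p$ for the norm of $L^p(\P)$. Let $D$ be a subordinator with $D_0=0$,
no killing, drift $\kappa\ge0$ and L\'evy measure $\nu$, so that
\[
 \E[e^{-sD_u}]=e^{-u\psi(s)},\qquad
 \psi(s)=\kappa s+\int_0^\infty(1-e^{-sy})\,\nu(\dd y).
\]
\textit{Our only assumption on the law of $D$ is that $\psi(s)\to\infty$ as
$s\to\infty$.} By monotone convergence, this means that $\nu$ is infinite or
$\kappa>0$. The paths of $D$ then increase strictly to infinity
\cite[Theorem 21.3]{Sato}. Hence the \textit{inverse subordinator}
$E_t=\inf\{u>0:D_u>t\}$ is finite, continuous and nondecreasing, and
\begin{equation}\label{inverse}
 E_{D_u}=u,\qquad \{D_u<t\}=\{E_t>u\}\qquad(t,u\ge0).
\end{equation}
We record a standard form of Markov's inequality; compare the proof of
\cite[Theorem 2.1(a)]{BJK}.

\begin{proposition}\label{tail}
For all $s,t>0$ and $u\ge0$,
\[
 e^{-u\psi(s)}-e^{-st}\le\P(D_u\le t)\le e^{st-u\psi(s)}.
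\]
\end{proposition}

\begin{proof}
Take expectations in
$e^{-sD_u}-e^{-st}\le\one_{\{D_u\le t\}}\le e^{s(t-D_u)}$.
\end{proof}

\begin{remark}
Section \ref{sec:approx} uses only the upper bound. The two bounds together also
recover the integrability criterion \cite[Theorem 1]{JK}: if $\psi$ varies
regularly at infinity with index $\beta\in[0,1)$ and $\lambda,t,r>0$, then
$\E[e^{\lambda E_t^r}]$ is finite for $r<1/(1-\beta)$ and infinite for
$r>1/(1-\beta)$.

Indeed, $\P(E_t\ge u)=\P(D_{u-}\le t)=\P(D_u\le t)$ for $u>0$. Taking
$u=s^{1/r}$ and writing $a(s)=s^{1/r-1}\psi(s)$, we get
\[
 e^{-sa(s)}-e^{-st}\le\P(E_t^r\ge s)\le e^{-s(a(s)-t)}.
\]
The function $a$ varies regularly with index $1/r-(1-\beta)$, so it tends to
$\infty$ if this index is positive and to $0$ if it is negative
\cite[Proposition 1.5.1]{BGT}. In the first case the tail of $E_t^r$ decays
faster than every exponential. In the second case, for large $s$,
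\[
 \E[e^{\lambda E_t^r}]\ge e^{\lambda s}\,\P(E_t^r\ge s)
 \ge\tfrac12e^{s(\lambda-a(s))}\longrightarrow\infty.
\]
\end{remark}

\section{Approximation of time-changed SDEs on the random grid}
\label{sec:approx}

Let $(\F_u)_{u\ge0}$ be a complete, right-continuous filtration to which $D$ is
adapted, and let $B$ be an $m$-dimensional $(\F_u)$-Brownian motion. When $B$
and $D$ are given as independent processes, one may take the augmented
filtration they generate. Each $E_t$ is an $(\F_u)$-stopping time. Since $E$ is
finite and continuous, $B\circ E$ is a continuous local martingale for the
right-continuous filtration $(\F_{E_t})_{t\ge0}$, with covariation matrix
$E_tI_m$ \cite[Chapter V, \S1]{RY}. From now on, adaptedness, stopping times and
stochastic integrals refer to this filtration. By \eqref{inverse}, each $D_u$ is
a stopping time.

Fix $T>0$ and $x_0\in\R^d$. The coefficients $F:[0,T]\times\R^d\to\R^d$ and
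$G:[0,T]\times\R^d\to\R^{d\times m}$ obey the conditions of \cite{JK}: for some
$K>0$ and $\theta_F,\theta_G\in(0,1]$, and for all $s,t,x,y$,
\begin{align}
 &|F(t,x)-F(t,y)|+|G(t,x)-G(t,y)|\le K|x-y|,\label{lip}\\
 &|F(t,x)|+|G(t,x)|\le K(1+|x|),\label{growth}\\
 &|F(s,x)-F(t,x)|\le K(1+|x|)|s-t|^{\theta_F},\label{holF}\\
 &|G(s,x)-G(t,x)|\le K(1+|x|)|s-t|^{\theta_G}.\label{holG}
\end{align}
Here vectors and matrices carry the Euclidean norm. Being a Lipschitz equation
driven by continuous semimartingales, \eqref{SDE} has a unique continuous
adapted solution $X$; see \cite[Chapter V, Theorem 7]{Protter} or
\cite[Lemma 4.1]{Kob}.

For $\delta\in(0,1)$ put $\tau_n=D_{n\delta}$, $n\ge0$, and let $\bar t$ denote
the largest $\tau_n$ not exceeding $t$. The scheme of \cite{JK} starts from
$X^\delta_0=x_0$, follows the recursion
\begin{equation}\label{scheme}
 X^\delta_{\tau_{n+1}}=X^\delta_{\tau_n}+F(\tau_n,X^\delta_{\tau_n})\,\delta
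 +G(\tau_n,X^\delta_{\tau_n})(B_{(n+1)\delta}-B_{n\delta})
\end{equation}
as long as $\tau_{n+1}\le T$, and is extended to $[0,T]$ by
$X^\delta_t=X^\delta_{\bar t}$.

\begin{theorem}\label{main}
Assume $\psi(\infty)=\infty$ and \eqref{lip}--\eqref{holG}. Let
$r\in[1,\infty)$ and $\ve\in(0,1/2)$, and put
$\theta=\min(\theta_F,\theta_G,1/2-\ve)$. There is a finite constant $C$,
independent of $\delta$, such that
\[
 \Bigl\|\sup_{0\le t\le T}|X_t-X^\delta_t|\Bigr\|_r\le C\delta^\theta
 \qquad\text{for all }\delta\in(0,1).
\]
In particular, \eqref{rate} holds for every subordinator with infinite L\'evy
measure.
\end{theorem}

We need one lemma, and some notation to state it. Define the stopping times
\[
 T_u=D_u\wedge T\quad(u\ge0),\qquad\text{so that}\qquad E_{T_u}=u\wedge E_T.
\]
An \textit{integrand} is a progressively measurable process $h=(\alpha,\gamma)$
with values in $\R^d\times\R^{d\times m}$, each of whose paths is bounded on
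$[0,T]$. We write $|h|=|\alpha|+|\gamma|$ and
\[
 J_t(h)=\int_0^t\alpha_s\,\dd E_s+\int_0^t\gamma_s\,\dd B_{E_s},\qquad
 J^*_t(h)=\sup_{0\le s\le t}|J_s(h)|.
\]

\begin{lemma}\label{doubling}
For $p\ge2$ there is a constant $A=A(p,d,K)>1$ with the following property. Let
$k\ge1$ be an integer, $h$ an integrand and $\xi\ge0$ any random variable. If
\begin{equation}\label{feedback}
 |h_t|\le K\bigl(\xi+J^*_t(h)\bigr)\qquad\text{for }0\le t\le T_k,
\end{equation}
then $\|\xi+J^*_{T_k}(h)\|_p\le A^k\|\xi\|_p$.
\end{lemma}

Both proofs rest on the BDG inequality \cite[Chapter IV, Theorem 4.1]{RY}, used
componentwise: for $p\ge2$ there is a constant $b_p$, depending only on $p$ and
$d$, such that every continuous $\R^d$-valued local martingale $M$ with $M_0=0$
satisfies
\[
 \Bigl\|\sup_{t\le T}|M_t|\Bigr\|_p
 \le b_p\Bigl\|\Bigl(\sum_{i=1}^d[M^i,M^i]_T\Bigr)^{1/2}\Bigr\|_p.
\]
For $0\le u\le v$ let $W_{u,v}(h)=\sup_{T_u\le t\le T_v}|J_t(h)-J_{T_u}(h)|$.
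Apply the Cauchy--Schwarz inequality to the $\dd E$ integral and the BDG
inequality to $M=\int\one_{(T_u,T_v]}\gamma\,\dd B_E$. Since
$E_{T_v}-E_{T_u}\le v-u$, this gives
\begin{equation}\label{basic}
 \|W_{u,v}(h)\|_p\le\bigl(\sqrt{v-u}+b_p\bigr)
 \Bigl\|\Bigl(\int_{T_u}^{T_v}|h_t|^2\,\dd E_t\Bigr)^{1/2}\Bigr\|_p.
\end{equation}
In particular, if $v-u\le1$ and $V$ is a random variable with $|h|\le V$ on
$[T_u,T_v]$, then
\begin{equation}\label{short}
 \|W_{u,v}(h)\|_p\le(1+b_p)\sqrt{v-u}\,\|V\|_p.
\end{equation}

\begin{proof}[Proof of Lemma \ref{doubling}]
We may assume $\|\xi\|_p<\infty$. Suppose first that $J^*_T(h)$ is bounded by a
constant. Choose an integer $q\ge1$ with $K(1+b_p)/\sqrt q\le1/2$, and put
$V_i=\xi+J^*_{T_{i/q}}(h)$. For $0\le i<qk$, hypothesis \eqref{feedback} gives
$|h|\le KV_{i+1}$ on $[T_{i/q},T_{(i+1)/q}]$. By \eqref{short},
\[
 \|V_{i+1}\|_p\le\|V_i\|_p+\|W_{i/q,(i+1)/q}(h)\|_p
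 \le\|V_i\|_p+\tfrac12\|V_{i+1}\|_p.
\]
These norms are finite, so $\|V_{i+1}\|_p\le2\|V_i\|_p$. As $V_0=\xi$, the claim
holds with $A=2^q$.

In general, let $\rho_\ell=\inf\{t:|J_t(h)|\ge\ell\}\wedge T$. The integrand
$h\one_{[0,\rho_\ell]}$ still satisfies \eqref{feedback}, and its integral
$J_{t\wedge\rho_\ell}(h)$ is bounded by $\ell$. Apply the first case and let
$\ell\to\infty$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=\max(2r,1/\ve)$ and $Z_t=\sup_{s\le t}|X_s-X^\delta_s|$. We first
estimate $\|Z_{T_k}\|_p$ for an integer $k\ge1$. Constants $C$ may change from
line to line but depend on neither $k$ nor $\delta$. With $H=(F,G)$, set
\[
 f_t=H(t,X_t),\qquad g_t=H(t,X_t)-H(\bar t,X_t),\qquad
 h_t=H(\bar t,X_t)-H(\bar t,X^\delta_t).
\]
The $\tau_n$ are stopping times and $B_{n\delta}=(B\circ E)_{\tau_n}$, so
$\bar t$ and $X^\delta_t$ are adapted, right-continuous step processes. Hence
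$f$, $g$ and $h$ are integrands.

\medskip
\noindent\textit{Moments and stability.}
Let $Y=1+\sup_{t\le T_k}|X_t|$. Since $X=x_0+J(f)$, condition \eqref{growth}
shows that Lemma \ref{doubling} applies to $f$ with the constant $1+|x_0|$ in
the role of $\xi$. Thus
\begin{equation}\label{moment}
 \|Y\|_p\le(1+|x_0|)A^k.
\end{equation}

The integrand $f-g-h$ equals $H(\tau_n,X^\delta_{\tau_n})$ on
$[\tau_n,\tau_{n+1})$, and $E_{\tau_n}=n\delta$. Summing \eqref{scheme}
therefore gives the pathwise identity $X^\delta_t=x_0+J_{\bar t}(f-g-h)$, that
is,
\[
 X_t-X^\delta_t=(X_t-X_{\bar t})+J_{\bar t}(g)+J_{\bar t}(h).
\]
Consequently $|X_t-X^\delta_t|\le\xi+J^*_t(h)$ for $t\le T_k$, where
\[
 \xi=I_1+I_2,\qquad I_1=\sup_{t\le T_k}|X_t-X_{\bar t}|,\qquad
 I_2=J^*_{T_k}(g).
\]
By \eqref{lip} we have $|h_t|\le K|X_t-X^\delta_t|$, so Lemma \ref{doubling}
applies to $h$ as well and yields
\begin{equation}\label{stable}
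 \|Z_{T_k}\|_p\le A^k\bigl(\|I_1\|_p+\|I_2\|_p\bigr).
\end{equation}

\medskip
\noindent\textit{The term $I_1$.}
If $t\le T_k$ and $\bar t=\tau_n$, then $n\delta\le k$ and
$\bar t=T_{n\delta}\le t\le T_{(n\delta+\delta)\wedge k}$. Hence
\[
 I_1^p\le\sum_{0\le n\le k/\delta}W_{n\delta,(n\delta+\delta)\wedge k}(f)^p.
\]
The sum has at most $2k/\delta$ terms, and $|f|\le KY$ on $[0,T_k]$. Since
$1/2-1/p\ge\theta$, inequality \eqref{short} gives
\begin{equation}\label{I1}
 \|I_1\|_p\le(2k/\delta)^{1/p}(1+b_p)\sqrt\delta\,K\|Y\|_p
 \le Ck\,\delta^\theta\|Y\|_p.
\end{equation}

\medskip
\noindent\textit{The term $I_2$.}
On each interval $[T_{n\delta},T_{(n+1)\delta})$ the clock $E$ increases by at
most $\delta$, and $t-\bar t$ is at most the length of the interval. The lengths
add up to $T$, so $\int_0^T(t-\bar t)\,\dd E_t\le T\delta$. As $2\theta\le1$, we
have $x^{2\theta}\le1+x$ for $x\ge0$, and therefore
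\[
 \int_0^{T_k}(t-\bar t)^{2\theta}\,\dd E_t
 \le\delta^{2\theta}\int_0^{T_k}\Bigl(1+\frac{t-\bar t}{\delta}\Bigr)\dd E_t
 \le\delta^{2\theta}(k+T).
\]
By \eqref{holF} and \eqref{holG}, $|g_t|\le2K(1+T)\,Y(t-\bar t)^\theta$ on
$[0,T_k]$. Since $I_2=W_{0,k}(g)$, inequality \eqref{basic} gives
\begin{equation}\label{I2}
 \|I_2\|_p\le C\bigl(\sqrt k+b_p\bigr)\sqrt{k+T}\;\delta^\theta\|Y\|_p
 \le Ck\,\delta^\theta\|Y\|_p.
\end{equation}

\medskip
\noindent\textit{Summation over $k$.}
By \eqref{moment}--\eqref{I2}, $\|Z_{T_k}\|_p\le CkA^{2k}\delta^\theta$ for
every $k\ge1$. Almost surely $D_{k-1}\le T<D_k$ for some $k$, and for that $k$
we have $T_k=T$. Thus
\[
 Z_T\le\sum_{k\ge1}Z_{T_k}\one_{\{D_{k-1}\le T\}}.
\]
Since $1\le r\le p/2$, the Minkowski and Cauchy--Schwarz inequalities and
Proposition \ref{tail} show that, for every $s>0$,
\begin{align*}
 \|Z_T\|_r\le\|Z_T\|_{p/2}
 &\le\sum_{k\ge1}\|Z_{T_k}\|_p\,\P(D_{k-1}\le T)^{1/p}\\
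 &\le C\delta^\theta e^{sT/p}\sum_{k\ge1}kA^{2k}e^{-(k-1)\psi(s)/p}.
\end{align*}
Because $\psi(\infty)=\infty$, we can fix $s$ with $\psi(s)>2p\log A$. The last
series then converges, and its sum does not depend on $\delta$.
\end{proof}

\begin{remark}
(1) The factor $e^{cE_T^2}$ in \cite{JK} arises because the Cauchy--Schwarz
inequality is applied to the drift error over the whole time interval, which
places $E_T$ in the Gronwall coefficient; see \cite[Remark 9(2)]{JK}. In Lemma
\ref{doubling} it is applied only while the clock advances by at most $1/q$.
This is why cases (i) and (ii) need not be distinguished.

(2) The loss of $\ve$ occurs only in \eqref{I1}, through the number of grid
intervals. It reflects the logarithm in the Brownian modulus of continuity, as
discussed in \cite[Remark 9(3)]{JK}.

(3) Independence of $B$ and $D$ was not used, and the L\'evy property entered
the estimates only through Proposition \ref{tail}. The same proof therefore
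applies to any $(\F_u)$-adapted c\`adl\`ag process $D$ that increases strictly
from $0$ to $\infty$, provided $\P(D_k\le T)$ decays faster than every
exponential in $k$.
\end{remark}

\end{document}
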